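\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\rats{{\mathbb Q}}
\newcommand\cx{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\one{{\mathbf 1}}
\newcommand\ii{{\mathrm i}}
\newcommand\eps{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{Simple eigenvalues of vertex-transitive graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Mohar proved that a cubic vertex-transitive graph in which $1$ and $-1$ are both simple eigenvalues is bipartite. For every $d\ge3$, we determine exactly which sets occur as the set of simple eigenvalues of a connected vertex-transitive graph of degree $d$. The answer is given by the weights that occur only once in a binary linear code of length $d$, and every such set is attained by Cayley graphs of arbitrarily large girth. We also answer a question of Guo and Mohar about infinite families of cubic graphs with $1$ as a simple eigenvalue.
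\end{abstract}

\section{Introduction}

Symmetry tends to make the eigenvalues of a graph repeat. In a vertex-transitive graph, an eigenvalue which escapes this tendency imposes a rigid combinatorial structure, and the structures imposed by different simple eigenvalues have to fit together. We would like to know all the restrictions that arise in this way.

Let $X$ be a finite connected vertex-transitive graph of degree $d$, with adjacency matrix $A$. Petersdorf and Sachs \cite{PS} showed that every simple eigenvalue of $A$ is one of $d,d-2,\dots,-d$. Sachs and Stiebitz \cite{SS} bounded the number of simple eigenvalues in terms of the order and the degree; see the survey \cite[Section 2.3]{LZ}. The eigenvalue $0$ has been studied under the name of nut graphs: for every even $d\ge4$, it is simple in infinitely many Cayley graphs of degree $d$ \cite{BDF}; see also \cite{Dam}. The work closest to ours is that of Guo and Mohar \cite{GM}, who proved that if $d=3$ and both $1$ and $-1$ are simple, then $X$ is bipartite. Equivalently, the set of simple eigenvalues of a cubic vertex-transitive graph is never $\{3,1,-1\}$.

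In this paper, we find all possible sets of simple eigenvalues in every degree $d\ge3$. We prove in Theorem \ref{thm:main} that $\{d-2w \mid w\in S\}$ is such a set if and only if $0\in S$ and there is a binary linear code of length $d$ with exactly one word of each weight $w\in S$, where $S$ must be symmetric under $w\mapsto d-w$ if the code contains the all-ones word. Necessity is elementary. The substance of the theorem is that no further restriction exists, even for Cayley graphs of large girth.

For example, the code spanned by $1000$ and $0110$ has weights $0,1,2,3$. Hence every subset of $\{4,2,0,-2\}$ containing $4$ is the set of simple eigenvalues of a non-bipartite quartic Cayley graph. In length three, the corresponding words $100$ and $011$ add up to the all-ones word, and this accounts for the theorem of Guo and Mohar. Their theorem turns out to have exactly one companion: the only other pair in $(-d,d)$ that can be simple and forces bipartiteness is $2,-2$ in degree six.

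Our method also gives new information in degree three. If $1$ is a simple eigenvalue, then the vertices where its eigenvector is positive induce $m$ cycles of a common length $k$, and the graph is said in \cite{GM} to be of type $C(m,k)$. Guo and Mohar gave infinitely many examples with $k=3$ and left open whether any larger $k$ has infinitely many \cite[Appendix B]{GM}. We show that every $k$ not divisible by $4$ does.

The paper is arranged as follows. Section \ref{sec:codes} attaches a code to a vertex-transitive graph. Section \ref{sec:main} states the characterization and derives its consequences for bipartiteness. In Section \ref{sec:covers}, we construct many vertex-transitive covers in which given eigenvalues stay simple, and in Section \ref{sec:remove} we find among them one in which another given eigenvalue becomes multiple. Section \ref{sec:families} completes the proof of the characterization and treats the cubic families. A calculation in $\GL_3(\F_2)$ is carried out in Appendix \ref{app:inv}.

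\section{Codes and eigenvectors}\label{sec:codes}

A \emph{code} of length $d$ is a subspace $C$ of $\F_2^d$. We write $|c|$ for the weight of a word $c$ and $\one$ for the all-ones word, and we put
\[
U(C)=\{w \mid C \text{ has exactly one word of weight } w\}.
\]
Let $X$ be a connected vertex-transitive graph of degree $d$. An eigenvector for a simple eigenvalue is preserved up to sign by every automorphism, so it can be scaled to have entries $\pm1$. This gives the theorem of Petersdorf and Sachs \cite{PS} quoted above. The simple eigenvalues of $X$ are therefore recorded by the set
\[
S(X)=\{w\in\{0,\dots,d\} \mid d-2w \text{ is a simple eigenvalue of } X\}.
\]
We call a set $S$ \emph{admissible for $C$} if $0\in S\subseteq U(C)$ and, in the case when $\one\in C$, also $S=d-S$. The set $U(C)$ itself is always admissible. If $S$ is admissible for $C$, then $d\in S$ if and only if $\one\in C$.

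\begin{proposition}\label{prop:nec}
If $X$ is a connected vertex-transitive graph of degree $d$, then $S(X)$ is admissible for some code of length $d$.
\end{proposition}

\begin{proof}
Fix a vertex $x$ with neighbours $x_1,\dots,x_d$. Let $F$ be the set of $\pm1$ vectors $f$ with $f(x)=1$ that are preserved up to sign by $\Aut(X)$. This is a group under pointwise multiplication. Define a homomorphism $c\colon F\to\F_2^d$ by $f(x_i)=(-1)^{c(f)_i}$, and let $C$ be its image.

For $f\in F$, the edge signs $f(u)f(v)$ are invariant under $\Aut(X)$. Thus every vertex is incident with $|c(f)|$ negative edges, and $Af=(d-2|c(f)|)f$. Distinct members of $F$ are not proportional, and each simple eigenvalue has an eigenvector in $F$. Hence $S(X)\subseteq U(C)$. Since $X$ is connected, $0\in S(X)$. If $\one\in C$, then $X$ is bipartite and its spectrum is symmetric about zero.
\end{proof}

\section{Vertex-transitive graphs having prescribed simple eigenvalues}\label{sec:main}

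Our main result is the converse of Proposition \ref{prop:nec}.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $S\subseteq\{0,\dots,d\}$. The following statements are equivalent:
\begin{enumerate}[\rm (a)]
\item $S=S(X)$ for some connected vertex-transitive graph $X$ of degree $d$.
\item $S=S(X)$ for connected Cayley graphs $X$ of degree $d$ and arbitrarily large girth.
\item $S$ is admissible for some binary linear code $C$ of length $d$.
\end{enumerate}
When these hold, the graphs $X$ are bipartite if and only if $\one\in C$.
\end{theorem}

Clearly (b) implies (a), and we have seen that (a) implies (c). The last assertion holds because $X$ is bipartite exactly when $d\in S(X)$. That (c) implies (b) is proved in Section \ref{subsec:proof}. We first give two consequences; the case $d=3$ of each contains the theorem of Guo and Mohar.

\begin{corollary}
Let $d\ge3$ and let $\lambda>\mu$ belong to $\{d-2,d-4,\dots,2-d\}$. There is a connected non-bipartite vertex-transitive graph of degree $d$ in which $\lambda$ and $\mu$ are simple if and only if
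\[
(d,\lambda,\mu)\notin\{(3,1,-1),\ (6,2,-2),\ (5,1,-3)\}.
\]
In the first two exceptional cases there are bipartite examples, and in the third there are none.
\end{corollary}

\begin{proof}
Write $\lambda=d-2a$ and $\mu=d-2b$, so that $1\le a<b<d$. By Theorem \ref{thm:main}, we need a code with $a,b\in U(C)$, and we may assume that it is spanned by its words of weights $a$ and $b$. If their supports share $j$ positions, the third non-zero word has weight $a+b-2j$.

If $b\ne2a$, take $j=a$. If $b=2a$ and $a\ge3$, take $j=a-1$. In both cases the third weight is not $a$, $b$ or $d$. If $(a,b)$ is $(1,2)$ or $(2,4)$, then every $j\ge1$ repeats one of the weights $a,b$, so we must take $j=0$. This is possible exactly when $d\ge3a$, and gives $\one\in C$ exactly when $d=3a$.
\end{proof}

\begin{corollary}
Let $d\ge3$. There is a connected vertex-transitive graph of degree $d$ in which all of $d-2,d-4,\dots,2-d$ are simple if and only if $d$ or $d+1$ is a power of\/ $2$. Such a graph is bipartite if and only if $d+1$ is a power of\/ $2$.
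\end{corollary}

\begin{proof}
A code with exactly one word of each weight $0,\dots,d-1$ has $d+1$ words if it contains $\one$, and $d$ words otherwise. Conversely, words of weights $1,2,4,\dots,2^{r-1}$ with disjoint supports span such a code in each of the lengths $2^r-1$ and $2^r$.
\end{proof}

\section{Regular covers}\label{sec:covers}

In the constructions we allow parallel edges, but not loops. Fix a connected multigraph $X$ of degree $d\ge3$, a vertex-transitive group $G$ of automorphisms of $X$, and a non-empty set $\Lambda$ of simple eigenvalues of $X$.

A connected regular cover $X'$ of $X$ is \emph{good} if it has finite odd degree, every element of $G$ lifts to $X'$, and every $\lambda\in\Lambda$ is simple in $X'$. We always equip $X'$ with the group $G'$ of all lifts of elements of $G$. This group is vertex-transitive, and it is regular on the vertices if $G$ is. A good cover of a good cover is a good cover.

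Multiplicities do not decrease in a cover. Moreover, \emph{every simple eigenvalue of a good cover is a simple eigenvalue of $X$}. Indeed, its eigenvector is preserved up to sign by the deck group, which has odd order, so it is constant on the fibres.

The aim of this section is to show that good covers are plentiful. We use abelian covers defined by invariant subspaces of cohomology, as in \cite{MMP}, and we control their spectra by a Hermitian form $Q_\lambda$. Up to a constant factor, this form is the Hessian of $\lambda$ under a magnetic perturbation, which was studied by Berkolaiko \cite{Ber} and Colin de Verdi\`ere \cite{CdV}; see also \cite{BBG}. We prove the properties of it that we need.

\subsection{The form of a simple eigenvalue}

We write $uv$ for an arc from $u$ to $v$. A \emph{cochain} is a complex function $\alpha$ on the arcs with $\alpha(vu)=-\alpha(uv)$. The \emph{coboundary} of a function $h$ on the vertices is $\partial h(uv)=h(v)-h(u)$. Let $H(X)$ be the space of cochains modulo coboundaries; its elements are called \emph{classes}. Summing along closed walks identifies $H(X)$ with $\Hom(H_1,\cx)$, where $H_1=H_1(X;\ints)$. We use the same letter for a cochain and its class. An oriented cycle is regarded both as an element of $H_1$ and as the cochain equal to $1$ on its forward arcs and to $0$ off the cycle.

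A subspace $E$ of $H(X)$ is \emph{rational} if it is defined by equations $\alpha(z)=0$ with $z\in H_1$. It is then spanned by its set $E_\re$ of real classes. The \emph{rational hull} of a set of classes is the smallest rational subspace containing it.

For $\lambda\in\Lambda$, let $f_\lambda$ be a $\pm1$ eigenvector and put $\eps_\lambda(uv)=f_\lambda(u)f_\lambda(v)$. These signs are $G$-invariant, and their sum at each vertex is $\lambda$. Define a Hermitian form on cochains by
\[
B_\lambda(\alpha,\beta)=\sum_e\eps_\lambda(e)\,\alpha(e)\overline{\beta(e)},
\]
where the sum takes one arc from each edge. For a real cochain $\varphi$, put
\[
\partial_\varphi h(uv)=e^{\ii\varphi(uv)/2}h(v)-e^{-\ii\varphi(uv)/2}h(u),
\qquad
(A_\varphi h)(u)=\sum_{uv}e^{\ii\varphi(uv)}h(v),
\]
the last sum being over the arcs leaving $u$. Expanding the left side gives
\begin{equation}\label{eq:gram}
B_\lambda(\partial_\varphi h,\partial_\varphi h')=\bigl\langle(\lambda-A_\varphi)(f_\lambda h),\,f_\lambda h'\bigr\rangle .
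\end{equation}

Since $\lambda$ is simple, the case $\varphi=0$ shows that $B_\lambda$ is non-degenerate on $\im\partial$. Thus each class has a unique representative that is $B_\lambda$-orthogonal to $\im\partial$. Evaluating $B_\lambda$ on these representatives defines a non-degenerate $G$-invariant Hermitian form $Q_\lambda$ on $H(X)$, which is real on real classes. We abbreviate $Q_\lambda(\alpha,\alpha)$ to $Q_\lambda(\alpha)$. A cochain $\alpha$ is orthogonal to $\im\partial$ exactly when $\sum_{uv}\eps_\lambda(uv)\alpha(uv)=0$ at every vertex $u$. This condition is local, so pulling back to a good cover multiplies $Q_\lambda$ by the degree of the cover.

If $\lambda-A_\varphi$ is invertible, then $B_\lambda$ is non-degenerate on $\im\partial_\varphi$ by \eqref{eq:gram}. In that case we let $\pi_{\lambda,\varphi}$ be the projection along $\im\partial_\varphi$ onto its $B_\lambda$-orthogonal complement. It depends continuously on $\varphi$.

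\begin{lemma}\label{lem:limit}
Let $\eta$ be a real cochain with $Q_\lambda(\eta)\ne0$. Then $\lambda-A_{t\eta}$ is invertible for all sufficiently small real $t\ne0$, and for all cochains $\alpha,\beta$,
\begin{equation}\label{eq:limit}
\lim_{t\to0}B_\lambda(\pi_{\lambda,t\eta}\beta,\alpha)=Q_\lambda(\beta,\alpha)-\frac{Q_\lambda(\beta,\eta)Q_\lambda(\eta,\alpha)}{Q_\lambda(\eta)} .
\end{equation}
\end{lemma}

\begin{proof}
Take the basis of $\cx^{V(X)}$ formed by the indicator functions of all vertices but one and the constant function $1/(\ii t)$. As $t\to0$, the images of these functions under $\partial_{t\eta}$ converge to a basis of $\im\partial$ together with $\eta$. The form $B_\lambda$ is non-degenerate on $\im\partial\oplus\cx\eta$, because $Q_\lambda(\eta)\neq0$. So the Gram matrix of the images is invertible for small $t$, and \eqref{eq:gram} gives the first claim. It also follows that $\pi_{\lambda,t\eta}$ converges to the projection onto the orthogonal complement of $\im\partial\oplus\cx\eta$, which gives \eqref{eq:limit}.
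\end{proof}

A class $\eta\in H(X)$ is \emph{definite} if, for each $\lambda\in\Lambda$, the form $Q_\lambda$ is positive definite or negative definite on the complex span of $\{g\eta\mid g\in G\}$. By Schur's lemma, this holds if the span is an irreducible $G$-module and $Q_\lambda(\eta)\ne0$ for all $\lambda\in\Lambda$.

\begin{lemma}\label{lem:span}
Let $W$ be a $G$-invariant subspace of $H(X)$, and let $r_\lambda$ be the dimension of the radical of the restriction of $Q_\lambda$ to $W$. The definite classes in $W$ span a subspace of codimension at most $\sum_{\lambda\in\Lambda}r_\lambda$ in $W$.
\end{lemma}

\begin{proof}
The isotypic components of $W$ are mutually orthogonal for each $Q_\lambda$. Hence the components on which $Q_\lambda$ vanishes identically have total dimension at most $r_\lambda$. Consider a component $V\otimes M$, with $V$ irreducible, on which no $Q_\lambda$ vanishes identically. There $Q_\lambda$ is the product of an invariant inner product on $V$ and a non-zero Hermitian form $q_\lambda$ on $M$. The vectors $y\in M$ with $q_\lambda(y,y)\ne0$ for all $\lambda$ are dense in $M$, and for these $y$ every class in $V\otimes y$ is definite.
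\end{proof}

\subsection{Abelian covers}

A real cochain $\varphi$ defines the character $\chi_\varphi(z)=e^{\ii\varphi(z)}$ of $H_1$. We recall some standard facts; see \cite{KL,MMP}. A finite $G$-invariant group $\Psi$ of characters of $H_1$ determines a connected regular cover $X_\Psi$ to which $G$ lifts. A closed walk of $X$ lifts to a closed walk exactly when all members of $\Psi$ are trivial on it, and $\Psi$ is the character group of the deck group. If $\chi_\varphi\in\Psi$, there is a function $\omega$ of modulus one on the vertices of $X_\Psi$ such that
\begin{equation}\label{eq:omega}
\omega(v')=e^{\ii\varphi(uv)}\omega(u')\qquad\text{for every arc $u'v'$ over $uv$.}
\end{equation}
The functions $\omega h$, with $h$ pulled back from $X$, form the eigenspace of the deck group belonging to $\chi_\varphi$, and the adjacency matrix of $X_\Psi$ maps $\omega h$ to $\omega A_\varphi h$. So the spectrum of $X_\Psi$ is the union of the spectra of the matrices $A_\varphi$, one for each member of $\Psi$.

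We call a real class $\varphi$ \emph{realizable} if there is a good cover $Y$ such that $\chi_\varphi$ is trivial on the projection of every closed walk of $Y$. In that case, let $\Psi$ be generated by the $G$-translates of $\chi_\varphi$ and write $X_\varphi=X_\Psi$. Since $G$ lifts to $Y$, the graph $Y$ covers $X_\varphi$, and hence $X_\varphi$ is good.

The proof of the next result groups a vanishing sum of roots of unity into vanishing subsums, a device familiar from the work of Mann \cite{Mann}.

\begin{proposition}\label{prop:dense}
If $E$ is the rational hull of a set of definite classes, then the realizable classes in $E_\re$ are dense in $E_\re$.
\end{proposition}

\begin{proof}
Suppose first that $E$ is the rational hull of one definite class $\eta\ne0$. Let $L=\{z\in H_1\mid\eta(z)=0\}$. Then $E$ is the annihilator of $L$, and $\varphi\mapsto\chi_\varphi$ is a covering map from $E_\re$ onto the torus $T$ of characters of $H_1/L$. Let $V$ be the span of the translates of $\eta$, and let $r=\dim V$.

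For each $\lambda\in\Lambda$, expansion of the determinant gives
\begin{equation}\label{eq:det}
\det(\lambda-A_\varphi)=\sum_{z\in Z_\lambda}a_{\lambda,z}\,\chi_\varphi(z)
\end{equation}
with a finite set $Z_\lambda\subset H_1$ and integers $a_{\lambda,z}$. Call a partition of $Z_\lambda$ \emph{null} if the coefficients sum to zero on each block. Given a null partition, let $\Delta$ be the set of differences of elements lying in a common block. If a real class $\varphi$ vanishes on $\Delta$, then $\det(\lambda-A_{t\varphi})=0$ for all $t$, and so $Q_\lambda(\varphi)=0$ by Lemma \ref{lem:limit}. By polarization, $Q_\lambda$ vanishes identically on the annihilator of $\Delta$ in $H(X)$. This annihilator therefore meets $V$ trivially. In other words, the matrix $\bigl((g\eta)(z)\bigr)_{g\in G,\,z\in\Delta}$ has a non-zero $r\times r$ minor. Choose such a minor for each $\lambda$ and each null partition.

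We now use the following fact \cite[Theorem 1.1]{VWW}: given finitely many non-zero elements of a finitely generated subring of $\cx$, there are infinitely many primes $p$ for which some homomorphism from the ring to $\F_p$ maps none of them to zero. Fix a finite set $Z\subset H_1\setminus L$. Apply the fact to the ring generated by the values of $\eta$, to the chosen minors, and to the numbers $\eta(z)$ with $z\in Z$. Take $p$ odd and larger than every $|Z_\lambda|$. Let $\bar\eta\in\Hom(H_1,\F_p)$ be the reduction of $\eta$, and let $\bar V$ be the $\F_p$-span of its translates. Reduction does not increase rank, so $\dim\bar V\le r$. Since the chosen minors survive, no non-zero member of $\bar V$ is constant on all blocks of a null partition.

Let $\Psi=\{e^{2\pi\ii\xi/p}\mid\xi\in\bar V\}$. Fewer than $p$ distinct $p$th roots of unity are linearly independent over $\rats$. Hence, if \eqref{eq:det} vanishes at $e^{2\pi\ii\xi/p}$, the level sets of $\xi$ on $Z_\lambda$ form a null partition, and so $\xi=0$. This proves that $X_\Psi$ is good.

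In particular, the powers of $e^{2\pi\ii\bar\eta/p}$ form a finite subgroup of $T$ whose members come from realizable classes. The average of $\chi(z)$ over this subgroup is zero for each $z\in Z$. As $Z$ exhausts $H_1\setminus L$, these subgroups become equidistributed in $T$ by Weyl's criterion. So their union is dense, as required.

In general, $E=E_1+\dots+E_s$, where $E_j$ is the rational hull of a definite class $\eta_j$. Write a given real class as $\varphi_1+\dots+\varphi_s$ with $\varphi_j\in(E_j)_\re$. Approximate $\varphi_1$ by a real class in $E_1$ whose character becomes trivial on a good cover $Y_1$. The pullback of $\eta_2$ to $Y_1$ is still definite, and its rational hull is the pullback of $E_2$. Applying the first case to $Y_1$, we approximate $\varphi_2$ by a real class in $E_2$ whose character becomes trivial on a good cover $Y_2$ of $Y_1$. We continue in this way. The character of the sum of the $s$ approximations is trivial on $Y_s$.
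\end{proof}

\begin{corollary}\label{cor:girth}
The multigraph $X$ has good covers of arbitrarily large girth. In particular, it has vertex-transitive covers of arbitrarily large girth with exactly the same simple eigenvalues.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:span}, the definite classes span $H(X)$. So there is a realizable $\varphi$ with $\chi_\varphi(\gamma)\ne1$ for every cycle $\gamma$ of $X$. Then $X_\varphi$ has larger girth than $X$, and we can repeat the step. For the last claim, let $\Lambda$ consist of all simple eigenvalues.
\end{proof}

\section{Removing a simple eigenvalue}\label{sec:remove}

Let $G$ be a finite group generated by involutions $s_1,\dots,s_d$, not necessarily distinct, where $d\ge3$. The Cayley multigraph $X=\Cay(G;s_1,\dots,s_d)$ has an edge of colour $i$ between $g$ and $gs_i$, and $G$ acts on it from the left. We say that $X$ \emph{supports} a code $C$ if for every $c\in C$ there is a homomorphism $f_c\colon G\to\{\pm1\}$ with $f_c(s_i)=(-1)^{c_i}$. Then $f_c$ is an eigenvector for $d-2|c|$. A good cover of $X$, with the lifted colouring, is again a Cayley multigraph of this kind and supports $C$.

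\begin{theorem}\label{thm:remove}
Suppose that $X$ supports $C$, and that $\Lambda$ is a non-empty set of simple eigenvalues of $X$, with eigenvectors $f_{c(\lambda)}$, where $c(\lambda)\in C$. Let $c\in C\setminus\{0,\one\}$ satisfy $c(\lambda)\notin\{c,c+\one\}$ for all $\lambda\in\Lambda$. Then $X$ has a good cover in which $d-2|c|$ is a multiple eigenvalue.
\end{theorem}

We keep these hypotheses throughout the section. An \emph{$\{i,j\}$-cycle} is a component of the subgraph formed by two colours $i$ and $j$. We call it \emph{alternating} if $c_i\ne c_j$. For an oriented alternating cycle $\gamma$, let $\theta_\gamma$ be the cochain obtained from $\gamma$ by multiplying its values on edges of colour $l$ by $(-1)^{c_l}$. Then $\theta_\gamma(\gamma)=0$, and at each vertex of $\gamma$ the cochain $\theta_\gamma$ has the same value on the two outgoing arcs of $\gamma$.

If $\varphi$ is a real combination of the cochains $\theta_\gamma$ of vertex-disjoint alternating cycles, then the contributions of these two arcs to $A_\varphi f_c$ cancel, just as they do in $Af_c$. Therefore
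\begin{equation}\label{eq:flat}
A_\varphi f_c=(d-2|c|)f_c .
\end{equation}
This is an instance of a flat band; see \cite{KS,SY}. We will prove the theorem by finding, on a suitable cover, such a $\varphi$ that is realizable and has $\chi_\varphi\ne1$.

We say that $X$ has \emph{large girth} if its girth is at least $4d^2(d+2)$. This property passes to covers. Let $E_0$ be the span of the definite classes that vanish on all two-coloured cycles.

\begin{lemma}\label{lem:E0}
If $X$ has large girth, then each $Q_\lambda$ has rank at least $3$ on $E_0$, and no non-identity element of $G$ fixes $E_0$ pointwise.
\end{lemma}

\begin{proof}
Let $n=|G|$ and $b=\dim H(X)=(d/2-1)n+1$, so that $b>n/2\ge90$. The number $\kappa$ of two-coloured cycles is at most $n/(8(d+2))$. The classes vanishing on them form a $G$-invariant subspace of codimension at most $\kappa$, on which each $Q_\lambda$ has a radical of dimension at most $\kappa$. As $|\Lambda|\le d+1$, Lemma \ref{lem:span} shows that $E_0$ has codimension at most $(d+2)\kappa<b/4$ in $H(X)$. So $Q_\lambda$ has rank at least $b/2$ on $E_0$.

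An element of $G$ of order $k\ge2$ acts freely on vertices and on arcs. Its invariant cochains form a space of dimension at most $dn/(2k)$, and its invariant coboundaries form a space of dimension $n/k-1$. Its fixed space in $H(X)$ thus has dimension at most $(b-1)/k+1<3b/4$.
\end{proof}

For each $\lambda\in\Lambda$, choose a pair of colours $I_\lambda=\{i,j\}$ with $c_i\ne c_j$ and $c(\lambda)_i=c(\lambda)_j$. Such a pair exists: otherwise $c(\lambda)$ would take one value on the support of $c$ and the other value off it, and would equal $c$ or $c+\one$.

\begin{lemma}\label{lem:cycles}
Some good cover of $X$ has large girth and contains vertex-disjoint cycles $\gamma_\lambda$ $(\lambda\in\Lambda)$ such that $\gamma_\lambda$ is an $I_\lambda$-cycle and the classes $\theta_{\gamma_\lambda}$ are linearly independent.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:girth}, we may assume that $X$ has large girth. Let $m=|\Lambda|$, and let $\ell$ be the largest length of a two-coloured cycle. By Proposition \ref{prop:dense}, the rational hull of $E_0$ contains realizable classes $\varphi$ for which $\chi_\varphi$ has arbitrarily large order. Two-coloured cycles lift to cycles of the same length in $X_\varphi$. So we may also assume that $n=|G|>3m\ell(\ell+1)$.

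Let $\{i,j\}=I_\lambda$, and let $k$ be the order of $s_is_j$. The cochains $\theta_\gamma$ of the $\{i,j\}$-cycles span a space of dimension $n/(2k)$. If $\partial h$ lies in this space, then $h(gs_i)=h(gs_j)$ and $h(gs_l)=h(g)$ for all $g\in G$ and $l\ne i,j$. So $h$ is constant on the left cosets of $K=\langle s_is_j,\ s_l\ (l\ne i,j)\rangle$. For $l\ne i,j$, the commutator of $s_is_j$ and $s_ls_is_js_l$ is a reduced word of length $12$, which is non-trivial in $G$ by the girth assumption. Hence $\langle s_is_j\rangle$ is not normal in $K$, and $|K|\ge3k$. The classes $\theta_\gamma$ therefore span a subspace of $H(X)$ of dimension at least
\[
\frac n{2k}-\frac n{3k}\ge\frac n{3\ell}>m\ell+m .
\]
Now choose the cycles one at a time. Those already chosen meet at most $m\ell$ of the $I_\lambda$-cycles. The classes of the remaining $I_\lambda$-cycles span a space of dimension greater than $m$, so one of them is independent of the earlier choices.
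\end{proof}

The next lemma turns a cochain into a definite class on a cover, changing it only by phases that are constant along the chosen cycles.

\begin{lemma}\label{lem:twist}
Suppose that $X$ has large girth. Let $\mathcal F$ be a family of vertex-disjoint alternating cycles, and let $E$ be the rational hull of the definite classes that vanish on all cycles of $\mathcal F$. Let $\beta$ be a real cochain such that, for each $\lambda\in\Lambda$, either $Q_\lambda(\beta)\ne0$ or $\beta$ is not $Q_\lambda$-orthogonal to $E$. Then there are a good cover $X'$ and a function $\omega$ of modulus one on its edges with the following properties:
\begin{enumerate}[\rm (i)]
\item $\omega$ is constant on each cycle $\gamma'$ lying over a cycle $\gamma\in\mathcal F$;
\item the product $\omega\beta$ of $\omega$ and the pullback of $\beta$ is a non-zero definite class of $X'$; and
\item if $\gamma'$ lies over $\gamma\in\mathcal F$ and $Q_\lambda(\beta,\theta_\gamma)\ne0$, then $Q_\lambda(\omega\beta,\theta_{\gamma'})\ne0$.
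\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(\lambda,\alpha)$ where either $\alpha=\beta$, or $\alpha=\theta_\gamma$ with $\gamma\in\mathcal F$ and $Q_\lambda(\beta,\theta_\gamma)\ne0$. For each such pair, the quadratic form
\[
\eta\mapsto Q_\lambda(\beta,\alpha)Q_\lambda(\eta)-Q_\lambda(\beta,\eta)Q_\lambda(\eta,\alpha)
\]
is non-zero on $E_\re$. Indeed, if $Q_\lambda(\beta,\alpha)\ne0$, then the first term has rank at least $3$ by Lemma \ref{lem:E0}, since $E\supseteq E_0$, while the second has rank at most $2$. Otherwise $\alpha=\beta$, and the form is minus the square of a non-zero linear form. Using Lemma \ref{lem:E0} again, we can choose $\eta\in E_\re$ at which all these forms and all $Q_\lambda$ are non-zero, and whose stabilizer in $G$ is trivial.

The cycles of $\mathcal F$ are vertex-disjoint and every class in $E$ vanishes on them. So we can represent the classes of $E_\re$, linearly, by real cochains that are zero on every edge of these cycles. By Lemma \ref{lem:limit}, the following hold for $\varphi=t\eta$ when $t\ne0$ is small: the character $\chi_\varphi$ has trivial stabilizer in $G$, each $\lambda-A_\varphi$ is invertible, and
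\begin{equation}\label{eq:nonzero}
B_\lambda(\pi_{\lambda,\varphi}\beta,\alpha)\ne0\qquad\text{for all the pairs $(\lambda,\alpha)$.}
\end{equation}
These conditions are open, so by Proposition \ref{prop:dense} they hold for some realizable $\varphi\in E_\re$.

Let $X'=X_\varphi$, with deck group $P$. Take $\omega$ as in \eqref{eq:omega}, and extend it to the edges by
\[
\omega(u'v')=e^{\ii\varphi(uv)/2}\omega(u')=e^{-\ii\varphi(uv)/2}\omega(v').
\]
Then (i) holds. The map $\alpha\mapsto\omega\alpha$ identifies the cochains of $X$ with one eigenspace of $P$ on the cochains of $X'$. It multiplies $B_\lambda$ by $|P|$, and $\partial(\omega h)=\omega\,\partial_\varphi h$. Different eigenspaces of $P$ are $B_\lambda$-orthogonal. It follows that $\omega\,\pi_{\lambda,\varphi}\beta$ is the representative of the class $\omega\beta$ that is $B_\lambda$-orthogonal to all coboundaries of $X'$. Consequently
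\[
Q_\lambda(\omega\beta)=|P|\,B_\lambda(\pi_{\lambda,\varphi}\beta,\beta),
\qquad
Q_\lambda(\omega\beta,\theta_{\gamma'})=q\,\omega(\gamma')\,B_\lambda(\pi_{\lambda,\varphi}\beta,\theta_\gamma),
\]
where $\gamma'$ has the lifted orientation, $q$ is its degree over $\gamma$, and $\omega(\gamma')$ is the value of $\omega$ on it. By \eqref{eq:nonzero}, this proves (iii) and shows that $Q_\lambda(\omega\beta)\ne0$ for all $\lambda\in\Lambda$.

Finally, the lifted group $G'$ permutes the eigenspaces of $P$ in $H(X')$ as $G$ permutes the corresponding characters. Since $\chi_\varphi$ has trivial stabilizer, the translates of $\omega\beta$ span $|G|$ lines, which lie in distinct eigenspaces and are permuted transitively. Every $P$-invariant subspace of their sum is a sum of some of these lines. So their sum is an irreducible $G'$-module, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:remove}]
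We may assume that $X$ itself is as in Lemma \ref{lem:cycles}. Write $\theta_\lambda=\theta_{\gamma_\lambda}$. We apply Lemma \ref{lem:twist} twice; the first application supplies the hypothesis of the second.

Let $W$ be the space of classes vanishing on all the cycles $\gamma_\mu$ $(\mu\in\Lambda)$. Since $B_\lambda(\alpha,\eps_\lambda\gamma_\mu)=\alpha(\gamma_\mu)$ for every cochain $\alpha$, the $Q_\lambda$-orthogonal complement of $W$ is spanned by the classes $\eps_\lambda\gamma_\mu$. Each of these is $\pm\gamma_\mu$ or $\pm\theta_\mu$, and the choice of $I_\lambda$ gives $\eps_\lambda\gamma_\lambda=\pm\gamma_\lambda$. If $\theta_\lambda$ were $Q_\lambda$-orthogonal to $W$, we would thus have
\[
\theta_\lambda=\sum_{\mu\ne\lambda}a_\mu\theta_\mu+\sum_\mu b_\mu\gamma_\mu\quad\text{in } H(X).
\]
Evaluating on the cycle $\gamma_\mu$ gives $b_\mu=0$, which contradicts the independence of the classes $\theta_\mu$. Also, no $Q_\lambda$ vanishes identically on $W$, since $W\supseteq E_0$. Hence there is a real $\beta\in W$ with $Q_\lambda(\beta)\ne0$ and $Q_\lambda(\beta,\theta_\lambda)\ne0$ for all $\lambda\in\Lambda$.

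Apply Lemma \ref{lem:twist} to $\beta$ and the cycles $\gamma_\lambda$. In the resulting cover $X'$, choose a cycle $\gamma'_\lambda$ over each $\gamma_\lambda$. These cycles are vertex-disjoint; let $E'$ be the rational hull of the definite classes vanishing on them. By (i) and (ii), we have $\omega\beta\in E'$. By (iii), the class $\theta_{\gamma'_\lambda}$ is not $Q_\lambda$-orthogonal to $E'$. A real vector space is not a finite union of proper subspaces, so some real combination $\theta$ of the cochains $\theta_{\gamma'_\lambda}$ is not $Q_\lambda$-orthogonal to $E'$ for any $\lambda\in\Lambda$.

Now apply Lemma \ref{lem:twist} to $X'$, the cochain $\theta$ and the cycles $\gamma'_\lambda$. We obtain a good cover $X''$ and a non-zero definite class which, by (i), is a complex combination of the cochains $\theta_\gamma$, where $\gamma$ runs over the cycles of $X''$ lying over the $\gamma'_\lambda$. These cycles are vertex-disjoint and alternating. The span of their classes $\theta_\gamma$ is rational, so it contains the rational hull of the definite class. By Proposition \ref{prop:dense}, some real combination $\varphi$ of these cochains is realizable and has $\chi_\varphi\ne1$. By \eqref{eq:flat}, the number $d-2|c|$ is an eigenvalue of both $A_\varphi$ and $A$ on $X''$. It is therefore a multiple eigenvalue of the good cover $X''_\varphi$.
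\end{proof}

\section{Families of graphs}\label{sec:families}

\subsection{Graphs from codes}\label{subsec:proof}

We still need a graph to start from. Let $C^*=\Hom(C,\F_2)$, and let $\kappa_i\in C^*$ be the $i$th coordinate. It is classical that the Cayley multigraph of $C^*$ with generators $\kappa_1,\dots,\kappa_d$ has the eigenvalues $d-2|c|$, $c\in C$. However, a \emph{zero coordinate}, where $\kappa_i=0$, does not give an involution, and covers of odd degree cannot repair this. We repair it with the following lemma, which is proved in Appendix \ref{app:inv}.

\begin{lemma}\label{lem:inv}
The simple group $\Gamma=\GL_3(\F_2)$ is generated by three involutions $t_1,t_2,t_3$ such that, in every non-trivial irreducible complex representation and for every choice of signs, $\pm t_1\pm t_2\pm t_3$ has no odd integer eigenvalue.
\end{lemma}

\begin{proposition}\label{prop:base}
If $C$ is a code of length $d\ge3$ with at most three zero coordinates, then there is a multigraph $X=\Cay(G;s_1,\dots,s_d)$ that supports $C$ and has $S(X)=U(C)$.
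\end{proposition}

\begin{proof}
Place the zero coordinates among the first three, and put $t_i=1$ for $i>3$. The elements $s_i=(\kappa_i,t_i)$ of $G=C^*\times\Gamma$ are involutions. They generate $G$, because they generate each factor and the factors have no common non-trivial quotient. Clearly $X$ supports $C$.

The spectrum of $X$ consists of the eigenvalues of the matrices $\sum_i(-1)^{c_i}\rho(t_i)$, each repeated $\dim\rho$ times, where $c\in C$ and $\rho$ is an irreducible representation of $\Gamma$. The trivial representation contributes $d-2|c|$ once for each $c\in C$. The eigenvalues coming from other representations are repeated, and by Lemma \ref{lem:inv} none of them is an integer congruent to $d$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be admissible for $C$. By Corollary \ref{cor:girth}, statement (b) follows once we find a connected multigraph $X$ of degree $d$ with $S(X)=S$ and with a group of automorphisms acting regularly on its vertices. We use induction on $d$. If $C=0$, then $S=\{0\}$ and we replace $C$ by the span of a word of weight one. So we may assume that $C\ne0$.

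Suppose that $C$ has at most three zero coordinates. Start with the multigraph of Proposition \ref{prop:base}, and let $\Lambda=\{d-2w\mid w\in S\}$. Consider $c\in C$ with $|c|\in U(C)\setminus S$. By admissibility, $c\notin\{0,\one\}$, and no word of $C$ with weight in $S$ equals $c$ or $c+\one$. We may therefore apply Theorem \ref{thm:remove} to each such $c$ in turn. Good covers create no new simple eigenvalues, so the final cover has $S(X)=S$.

Suppose that $C$ has at least four zero coordinates, so that $d\ge5$. Delete two of them. The resulting code has the same weights as $C$ and does not contain $\one$, so $S$ is admissible for it. By induction, $S=S(Y)$ for a connected Cayley graph $Y$ of degree $d-2$. Let $X$ be the Cartesian product of $Y$ and a cycle of prime length $p>2|V(Y)|+1$; similar products are used in \cite{BDF}. The eigenvalues of $X$ are $\mu+2\cos(2\pi j/p)$, where $\mu$ is an eigenvalue of $Y$ and $j\in\ints_p$. Those with $j\ne0$ occur in equal pairs. They are not integers, since the cosine has degree $(p-1)/2>|V(Y)|$ over $\rats$. Hence $S(X)=S(Y)=S$.
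\end{proof}

\subsection{Cubic graphs (type $C(m,k)$)}

Let $X$ be a connected cubic vertex-transitive graph with $1$ as a simple eigenvalue. The signs of the eigenvector divide the vertices into sets $V^+$ and $V^-$. Each set induces $m$ disjoint cycles of a common length $k$, and the remaining edges form a perfect matching between the two sets \cite[Lemma 4.1]{GM}. We say that such a graph is of \emph{type $C(m,k)$}.

\begin{theorem}\label{thm:cubic}
Let $k\ge3$.
\begin{enumerate}[\rm (i)]
\item Every graph of type $C(m,k)$ is covered by a graph of type $C(m',k)$ with $m'>m$.
\item If $4\nmid k$, there are infinitely many graphs of type $C(\cdot,k)$. If $k\equiv2\pmod4$, infinitely many of them also have $-1$ as a simple eigenvalue.
\item There is no graph of type $C(\cdot,4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $G=\Aut(X)$ and $\Lambda=\{1\}$. The sign $\eps_1$ is $+1$ on the $2m$ cycles. As cochains, these cycles are therefore $B_1$-orthogonal to the coboundaries, and $Q_1$ is positive definite on their span. The orthogonal complement $W$ of this span consists of the classes vanishing on the cycles. It is $G$-invariant and non-degenerate, and $\dim W=mk+1-2m>0$. By Lemma \ref{lem:span} and Proposition \ref{prop:dense}, it contains a realizable class $\varphi$ with $\chi_\varphi\ne1$. In the good cover $X_\varphi$, the $2m$ cycles lift to cycles of length $k$.

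(ii) The prism over a $k$-cycle has eigenvalues $2\cos(2\pi j/k)\pm1$. As observed in \cite{GM}, it is of type $C(1,k)$ when $4\nmid k$. Now apply (i) repeatedly. For even $k$ all these graphs are bipartite, so $-1$ is simple as well.

(iii) Write $A=A_0+M$, where $A_0$ and $M$ are the adjacency matrices of the cycles and of the matching. Let $K^\pm$ be the space of vectors in $\ker A_0$ supported on $V^\pm$. Both $K^+$ and $MK^-$ have dimension $2m$, and both lie in the $(4m-1)$-dimensional space of vectors on $V^+$ with sum zero. So they share a vector $h\ne0$. Then $A(h+Mh)=h+Mh$, and this eigenvector is not constant on $V^+$. Hence $1$ is not simple.
\end{proof}

We do not know which of the lengths $k=8,12,16,\dots$ occur. By (i), a single example for any one of them gives infinitely many.

\appendix

\section{Sums of three involutions}\label{app:inv}

Here we prove Lemma \ref{lem:inv}, using the following standard facts about $\Gamma=\GL_3(\F_2)$; see \cite{Atlas,Brauer}. Its non-trivial irreducible representations have degrees $3,3,6,7,8$. Modulo $2$, the only composition factors of the first three are the natural module $\F_2^3$ and its dual. The representation of degree $7$ is induced from the sign character of the stabilizer $S_4$ of a non-zero vector. The representation of degree $8$ is the Steinberg representation. It is afforded by a lattice whose reduction modulo $2$ is the space of $3\times3$ matrices of trace zero over $\F_2$, with $\Gamma$ acting by conjugation. Its character $\psi$ takes the values $8,0,-1,0,1$ on elements of orders $1,2,3,4,7$.

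\begin{proof}[Proof of Lemma \ref{lem:inv}]
Indices are taken modulo $3$. Let $N_i$ be the matrix unit in position $(i,i+1)$, and put $t_i=I+N_i$. These involutions and their commutators include all six elementary matrices, so they generate $\Gamma$. The permutation matrix $R=N_1+N_2+N_3$ has order $3$, and conjugation by $R$ permutes the $t_i$ cyclically. For signs $\sigma_i$ and an odd integer $\lambda$, we must show that
\[
M=\sigma_1t_1+\sigma_2t_2+\sigma_3t_3-\lambda\ \in\ \ints\Gamma
\]
is invertible in each of the five representations.

\medskip\noindent
{\bf Degrees 3 and 6.} Modulo $2$ we have $M\equiv1+t_1+t_2+t_3$. This acts as $R$ on the natural module and as $R^T$ on its dual. So the determinant of $M$ is non-zero modulo a prime over $2$.

\medskip\noindent
{\bf Degree 7.} An eigenvalue $\pm3$ would require a common eigenvector of the $t_i$, contrary to irreducibility. Changing all signs if necessary, we may thus assume that $\lambda=1$. The representation is monomial on the non-zero vectors of $\F_2^3$. Let $z=e_1+e_2+e_3$. The element $t_i$ interchanges $z$ and $z+e_i$, and $t_{i+1}$ interchanges $z+e_i$ and $e_{i+2}$. These six interchanges form a tree, so we may scale the basis to give all of them the sign $+1$. If $t_i$ fixes $v$, its sign at $v$ is the sign of the permutation that it induces on the non-zero vectors of $\F_2^3/\langle v\rangle$. This is $+1$ for $v=e_i$ and $-1$ otherwise.

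Let a vector in $\ker M$ have the entries $x$, $y_i$, $w_i$ at $z$, $z+e_i$, $e_{i+2}$, respectively. Then
\[
w_i=\sigma_{i+1}y_i+(\sigma_{i+2}-\sigma_i)w_i,\qquad
y_i=\sigma_ix+\sigma_{i+1}w_i-\sigma_{i+2}y_i,\qquad
x=\sum_i\sigma_iy_i .
\]
The first two equations determine $y_i$ and $w_i$ from $x$. They give $\sigma_iy_i=r_ix$, where
\[
r_i=1,\ \tfrac13,\ -3,\ -1\quad\text{for}\quad(\sigma_i,\sigma_{i+2})=(+,+),\ (-,+),\ (+,-),\ (-,-),
\]
respectively. Thus $r_1+r_2+r_3$ is $3$, $-\frac53$, $-\frac{11}3$ or $-3$, according as $0$, $1$, $2$ or $3$ of the signs are negative. It is never $1$, so $x=0$ and the vector is zero.

\medskip\noindent
{\bf Degree 8.} We show that $\det M\equiv2\pmod4$. Modulo $2$, the element $M$ acts by
\[
Y\mapsto RY+YR+\sum_iN_iYN_i .
\]
Write $Y=D_0+D_1R+D_2R^2$ with diagonal matrices $D_j$, and let $D'=RDR^{-1}$. The image of $Y$ is
\[
(D_2+D_2')+(D_0+D_0'+D_2')R+(D_1+D_1')R^2 .
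\]
If this is zero, then $D_1$ and $D_2$ are scalar. Taking the trace of the middle coefficient gives $D_2=0$. Then $D_0$ is scalar, and it is zero because $\tr Y=0$. So the kernel is $\{0,R\}$.

The map is self-adjoint for the non-degenerate form $\tr(YY')$, so its adjugate is $Y\mapsto\tr(RY)R$. For $g\in\Gamma$, it follows that
\[
\det(M\pm2g)\equiv\det M+2\tr(RgRg^{-1})\pmod4 .
\]
If $g$ is $1$ or $t_i$, the trace on the right equals $\tr\bigl((Rg)^2\bigr)=(\tr Rg)^2=0$ in $\F_2$. Hence $\det M$ modulo $4$ depends neither on the signs nor on the odd integer $\lambda$. We may therefore take $M=T-1$, where $T=t_1+t_2+t_3$.

The idempotent $e=(1+R+R^2)/3$ of the group algebra commutes with $T$ and splits the lattice over the $2$-adic integers. The kernel found above lies in the image of $e$, so $M$ has odd determinant on the image of $1-e$. The image of $e$ has dimension $\psi(e)=2$, and $T$ acts on it as $3et_1e$. The matrix $t_1R$ has characteristic polynomial $x^3+x+1$ over $\F_2$, so $t_1R$ and $t_1R^2=(Rt_1)^{-1}$ have order $7$. The products $t_1t_2$ and $t_1t_3$ have order $4$. The traces of $T$ and $T^2$ on the image of $e$ are thus
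\[
\sum_{j=0}^2\psi(t_1R^j)=0+1+1=2,\qquad
\sum_{j,k=0}^2\psi(t_1R^jt_1R^k)=8+4\cdot(-1)+2\cdot1+2\cdot0=6 .
\]
So the characteristic polynomial of $T$ there is $x^2-2x-1$, whose value at $1$ is $-2$. This gives $\det M\equiv2\pmod4$, as claimed.
\end{proof}

\end{document}
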